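\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tg}{\operatorname{tag}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\leqh}{\leq_{\mathrm h}}
\newcommand{\res}{\mathord{\upharpoonright}}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}
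\title[Coanalytic closures and the constructible reals]{Coanalytic Closures and the Hausdorff Dimension\\of the Constructible Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang proved under \(V=L\) that suitable countable families of operations
on \(\R^n\) leave invariant coanalytic sets of every Hausdorff dimension.
We replace \(V=L\) by the assumption that the constructible reals have
positive Hausdorff dimension. The sets obtained have no perfect subsets,
and for such sets the assumption is also necessary. We further admit
operations of intermediate rank, including all semialgebraic and all
real analytic ones. This gives dense coanalytic subgroups of every
dimension in each connected Lie group, and real closed fields \(F\) with
\(\dimH F^n\) prescribed. Finally, we construct coanalytic real closed
fields of every dimension that contain a perfect set, answering a
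question of Wang. For these fields the assumption is not necessary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix countably many partial operations of finite arity on \(\R^n\).
This paper concerns the Hausdorff dimensions of coanalytic sets closed
under these operations, and the set theory needed to realize them.

The basic example is a subfield of \(\R\). Borel additive subgroups of
\(\R\) occur in all dimensions, by Erd\H{o}s and Volkmann \cite{EV66},
whereas a proper analytic subring has dimension zero, by Edgar and
Miller \cite{EM03}. Mauldin \cite{Mau16} obtained subfields of all
dimensions from the continuum hypothesis. Wang \cite[Theorem~A]{Wan26b}
recently showed that under \(V=L\) they can be made coanalytic, and proved
the same for a general class of operations. The geometric hypothesis of
that theorem, called (F3), concerns the sections of an operation in one
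vector variable: every cube must have a subcube of proportional size
near which the section is undefined, constant, or locally bi-Lipschitz.

Both hypotheses are restrictive. The first, even after relativization
to a real, implies the continuum hypothesis. The second excludes
sections of rank strictly between \(0\) and \(n\), such as
\((u_1,u_2)\mapsto(u_1,0)\), or \(u\mapsto uau^{-1}\) in a chart of
\(\mathrm{SO}(3)\). Our first theorem weakens both.

\begin{definition}[Small sets]
Let \(0<\theta\le1\) be rational. A set \(X\subseteq\R^n\) is
\emph{\(\theta\)-porous} if, for each \(\beta\in(0,\theta)\) and all large
\(\nu\), every closed dyadic cube of side \(2^{-\lceil\beta\nu\rceil}\)
contains a closed dyadic cube of side \(2^{-\nu}\) disjoint from \(X\).
A countable union of \(\theta\)-porous sets is \emph{\(\theta\)-small}.
\end{definition}

\begin{definition}[Tame families]\label{def:tame}
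Let \(\mathcal I\) be a \(\Delta^1_1\) set of labels \(\iota=(n,\gamma)\),
with \(n\ge1\) and \(\gamma\in2^\omega\). For \(\iota\in\mathcal I\), let
\(\mathcal F_\iota=\{f_{\iota,e}:e\in\omega\}\) consist of partial maps
\((\R^n)^m\rightharpoonup\R^n\), \(m\ge0\). The family is
\emph{\(\theta\)-tame} if the following hold.
\begin{enumerate}[leftmargin=3em]
\item[(F1)] The projections and the rational constants belong to
\(\mathcal F_\iota\). Composition, permutation or identification of
variables, and insertion of dummy variables preserve \(\mathcal F_\iota\).
\item[(F2)] The arity is computable from \(e\), and
\(f_{\iota,e}(\bar a)=y\) is a \(\Delta^1_1\) relation of
\(\iota,e,\bar a,y\).
\item[(T)] There is a set \(X_\iota\) of nonempty finite tuples from
\(\R^n\), \(\Sigma^1_1\) uniformly in \(\iota\), with the following two
properties. First, \(\{z:(\bar a,z)\in X_\iota\}\) is \(\theta\)-small for
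every tuple \(\bar a\). Second, call a tuple \emph{generic} if none of its
initial segments, including itself, is in \(X_\iota\). If
\(f\in\mathcal F_\iota\) is defined at a generic tuple
\(\bar a=(a_1,\dots,a_m)\), \(m\ge1\), then one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(f(a_1,\dots,a_{m-1},\cdot)\) is defined and constant near \(a_m\);
\item \(f(a_1,\dots,a_{m-1},\cdot)\) is defined and bi-Lipschitz near \(a_m\);
\item \(f\) is defined and \(C^1\) near \(\bar a\), and each of the
\(n\times n\) partial derivatives \(D_1f,\dots,D_mf\) has constant rank
near \(\bar a\).
\end{enumerate}
\end{enumerate}
Write \(\cl_\iota(A)\) for the closure of \(A\) under \(\mathcal F_\iota\).
\end{definition}

Conditions (F1) and (F2) are those of \cite{Wan26b}. Families satisfying
(F1)--(F3) are \(1\)-tame, and so are semialgebraic and real analytic
families, whatever their ranks (Lemma~\ref{lem:examples}). A set is
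\emph{thin} if it has no nonempty perfect subset. All our results are
theorems of ZFC.

\begin{maintheorem}[Thin coanalytic closures]\label{thm:A}
For every \(\theta\)-tame family there are sets
\(A_\iota(\alpha)\subseteq\R^n\), for \(\iota=(n,\gamma)\in\mathcal I\) and
\(0\le\alpha\le\theta n\), such that \(y\in A_\iota(\alpha)\) is a lightface
\(\Pi^1_1\) relation of \(\iota,\alpha,y\) and the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(A_\iota(\alpha)\) is closed under \(\mathcal F_\iota\) and is thin,
hence proper.
\item \(A_\iota(0)=\cl_\iota(\varnothing)\), and
\(A_\iota(\alpha)=\bigcup_{r\in\Q\cap(0,\alpha)}A_\iota(r)\) for \(\alpha>0\).
\item \(\dimH A_\iota(\alpha)\le\alpha\), with equality whenever
\(\dimH(\R\cap L[\gamma])>0\).
\end{enumerate}
In particular, if \(\dimH(\R\cap L)>0\), equality holds for all labels.
The theorem relativizes to any real parameter.
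\end{maintheorem}

Theorem~A of \cite{Wan26b} is the case of (F3) under \(V=L\). The
hypothesis \(\dimH(\R\cap L)>0\) also holds after adding any number of
random reals to \(L\), and in the Sacks, Miller, Laver and Mathias models
over \(L\) (Remark~\ref{rem:models}). It is exactly what thin examples
require.

\begin{corollary}[The exact hypothesis]\label{cor:exact}
For \(\gamma\in2^\omega\), the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(\dimH(\R\cap L[\gamma])>0\).
\item For each \(\alpha\in[0,1]\), some thin \(\Pi^1_1(\gamma,\alpha)\)
subfield of \(\R\) has Hausdorff dimension \(\alpha\).
\item Some thin \(\Sigma^1_2(\gamma)\) subset of \(\R\) has positive
Hausdorff dimension.
\end{enumerate}
\end{corollary}

The next applications use intermediate ranks.

\begin{corollary}[Powers of fields and Lie groups]\label{cor:rank}
Assume \(\dimH(\R\cap L)>0\), and let \(n\ge1\) and \(\alpha\in[0,n]\).
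\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a thin \(\Pi^1_1(\alpha)\) real closed field
\(F\subseteq\R\) with \(\dimH F^n=\alpha\).
\item Every connected real Lie group of dimension \(n\), with a Riemannian
metric, has a proper dense coanalytic subgroup of Hausdorff dimension
\(\alpha\).
\end{enumerate}
\end{corollary}

De Saxc\'e \cite{dS17} proved that a dense Borel subgroup of a connected
simple Lie group has dimension zero or full, and pointed to the groups
\(\mathrm{SL}_2(F)\) for non-Borel examples. Their dimension is that of
\(F^3\), which part (1) prescribes.

The range of \(\alpha\) in Theorem~\ref{thm:A} cannot be enlarged.

\begin{proposition}\label{prop:sharp}
For every rational \(\theta\in(0,1)\) there is a \(\theta\)-tame family on
\(\R\) such that no set closed under it, definable or not, has Hausdorff
dimension in \((\theta,1)\).
\end{proposition}

Wang asks in the last section of \cite{Wan26b} whether, under \(V=L\),
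the coanalytic subfields, or real closed ones, can contain a perfect
set. Our second theorem answers this. It also shows that thinness cannot
be omitted from Corollary~\ref{cor:exact}, even if real parameters are
allowed.

\begin{maintheorem}[Fields containing a perfect set]\label{thm:B}
There is an increasing family \((K(\alpha))_{0\le\alpha\le1}\) of proper
real closed subfields of \(\R\), defined by one lightface \(\Pi^1_1\)
formula, such that \(K(0)\) contains a nonempty perfect set and
\(\dimH K(\alpha)\le\alpha\). The equalities \(\dimH K(\alpha)=\alpha\) hold
\begin{enumerate}[label=\textup{(\arabic*)}]
\item whenever \(\dimH(\R\cap L)>0\);
\item in a forcing extension of \(L\) in which \(\dimH(\R\cap L[a])=0\) for
every real \(a\).
\end{enumerate}
\end{maintheorem}

We keep the general plan of \cite{Wan26b}: generators with rational
tags, approximation sets, and recovery of the construction from a
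minimal finite support. Coding a construction into its output goes back
to \cite{EKM81,Mil89}; see also \cite{Vid14,Ric25}. In place of
Vidny\'anszky's selection theorem we code a uniformized witness, as
T\"ornquist \cite{Tor13} did for mad families. Slaman \cite{Sla21} showed
that under \(V=L\) the largest thin \(\Pi^1_1\) set has dimension one.

Two steps need a different argument. For the lower bound, we cannot
diagonalize against all null sets, since most need not be constructible.
Instead, every constructible real is written into the digits of a
generator, in a form that can be read without the earlier generators.
For the upper bound, a section of low rank may be unable to reach the
approximation set at a given scale. We then hold the new generator in
a fibre of that section until an older value is well approximated.
A computable bound on this delay leaves room for the coding.

Section~\ref{sec:prelim} collects preliminaries.
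Sections~\ref{sec:digits} and~\ref{sec:windows} prepare the lower and
upper bounds. Theorem~\ref{thm:A} and its consequences are proved in
Section~\ref{sec:A}, and Theorem~\ref{thm:B} in Section~\ref{sec:B}.
Section~\ref{sec:remarks} records what remains open.

\section{Preliminaries}\label{sec:prelim}

Distances in Euclidean spaces refer to the maximum norm. Cubes are
closed and axis-parallel. The space \(2^\omega\) has its usual metric, of
dimension one. In effective statements, Euclidean points stand for their
rational cuts, and \(\leqh\) denotes hyperarithmetic reducibility.
We use the following standard facts \cite{Mos09,Jec03}.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The relation \(\leqh\) is \(\Pi^1_1\), and \(\Pi^1_1\) is closed under
the quantifier \(\exists b\leqh y\). A partial map with \(\Delta^1_1\) graph
has \(\Delta^1_1\) domain, and its values are hyperarithmetic in its
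arguments.
\item Every \(\Pi^1_1\) relation has a \(\Pi^1_1\) uniformization
\textup{(Kond\^o--Addison)}.
\item \(\Sigma^1_2\) statements with parameters in \(L[\gamma]\) are absolute
to \(L[\gamma]\) \textup{(Shoenfield)}. A thin \(\Sigma^1_2(\gamma)\) set is
contained in \(L[\gamma]\) \textup{(Mansfield--Solovay)}.
\item The canonical order \(<_\gamma\) of the reals of \(L[\gamma]\) has type
\(\omega_1^{L[\gamma]}\). For an arithmetic relation \(W\), the statement
``\(u\) is the \(<_\gamma\)-least real with \(W(u,a)\)'' is \(\Sigma^1_2\) in
\(u,a,\gamma\).
\end{enumerate}
\end{lemma}

We also need Wang's zero--one law \cite[Corollary~1.2]{Wan26a}.

\begin{lemma}\label{lem:zeroone}
A Turing ideal in \(2^\omega\) and the field of real numbers computable
from its members have the same Hausdorff dimension, which is \(0\) or
\(1\). In particular,
\(\dimH(\R\cap L[\gamma])=\dimH(2^\omega\cap L[\gamma])\in\{0,1\}\).
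\end{lemma}

Fix a \(\theta\)-tame family and a label \(\iota=(n,\gamma)\). We suppress
the label; all complexity estimates are uniform in it. By (F1) and (F2),
\(y\in\cl(\bar a)\) holds exactly when \(y=f(\bar a)\) for some
\(f\in\mathcal F\), and this relation is \(\Delta^1_1\).

\begin{definition}[Charts and regular boxes]
Let \(I,J\subseteq\{1,\dots,n\}\) have the same size \(\rho\), and let
\(\kappa\ge1\) be an integer. A \(\kappa\)-Lipschitz map \(h\) from a cube
\(Q\subseteq\R^n\) to \(\R^n\) is a \emph{\(\kappa\)-chart} of \emph{type}
\((I,J)\) and \emph{rank} \(\rho\) if, for \(u,u'\in Q\),
\begin{align*}
\|u-u'\|&\le\kappa\|h_I(u)-h_I(u')\|&&\text{when \(u,u'\) agree outside \(J\)},\\
h(u)&=h(u')&&\text{when \(h_I(u)=h_I(u')\)}.
\end{align*}
Here \(h_I\) consists of the coordinates of \(h\) in \(I\).

A \emph{regular box} \(R\) consists of an index of some \(f\in\mathcal F\)
of arity \(m\ge1\), rational cubes \(B_1,\dots,B_m\), an integer \(\kappa\),
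and \(m\) types, subject to two conditions. The map \(f\) is defined and
\(\kappa\)-Lipschitz on \(B_1\times\dots\times B_m\). Each section in the
\(i\)th variable, with the other arguments in their cubes, is a
\(\kappa\)-chart on \(B_i\) of the \(i\)th type. A tuple of length \(i\le m\) is
\emph{inside} \(R\) if it is in the interior of \(B_1\times\dots\times B_i\).
\end{definition}

A chart remains a chart on subcubes, and a chart of rank zero is
constant. Being a regular box is a \(\Pi^1_1\) property of finite data.

\begin{lemma}\label{lem:charts}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \textup{(T)(c)} holds for \(f\) at \(\bar a\), then \(\bar a\) is
inside a regular box for \(f\).
\item If \(C\subseteq\R^\rho\) is a cube of side \(\delta\) and
\(g:C\to\R^\rho\) is \(\kappa\)-bi-Lipschitz, then \(g(C)\) contains the open
ball of radius \(\delta/(2\kappa)\) about the image of the center of \(C\).
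\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix \(i\) and a maximal nonsingular submatrix of \(D_if(\bar a)\),
with rows \(I\) and columns \(J\). Replacing the \(J\)-coordinates of the
\(i\)th variable by \(f_I\) is a local \(C^1\) change of coordinates. Since the
rank of \(D_if\) is constant, in the new coordinates \(f\) does not depend on
the remaining coordinates of the \(i\)th variable. This gives the chart
conditions, uniformly on a small box. Intersect these boxes over \(i\).

For (b), the ball misses \(g(\partial C)\). By invariance of domain, its
intersection with \(g(C)\) is therefore both open and closed in the ball.
\end{proof}

\section{Cantor sets with prescribed digits}\label{sec:digits}

Put \(N_0=0\) and \(N_j=2^{j^2}\) for \(j\ge1\). A \emph{play} produces a point
of \([0,1]^n\) by writing its binary digits. Position \((d,\nu)\) holds digit
\(\nu\) of coordinate \(d\), and \emph{move \(j\)} fills the positions with
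\(N_j<\nu\le N_{j+1}\). The moves before \(j\) determine a dyadic cube \(Q_j\)
of side \(2^{-N_j}\).

For rational \(r\in(0,n)\) and \(1\le\rho\le n\), put
\[
 \beta(r,\rho)=\max\Bigl\{0,\,1-\frac{n-r}{\rho}\Bigr\}<1,
 \qquad
 \ell_j(r,\rho)=N_j+\lceil\beta(r,\rho)N_{j+1}\rceil .
\]
For \(J\subseteq\{1,\dots,n\}\), the \emph{data positions} of move \(j\) in
\emph{mode} \(J\) are the \((d,\nu)\) such that
\[
 N_j+j<\nu\le N_{j+1},\qquad\text{and either }d\notin J
 \text{ or }\nu\le\ell_j(r,|J|).
\]
Order them first by \(\nu\) and then by \(d\). Given \(x\in2^\omega\), move \(j\)
is \emph{legal} for \((r,x)\) if, in some mode, its data positions carry
\[
 x(\lfloor rN_j\rfloor),\ x(\lfloor rN_j\rfloor+1),\ \dots
\]
in that order. The \emph{idle move} is the legal move in mode
\(\varnothing\) whose other digits are zero. Let \(Z(r,x)\) be the set of
points produced by legal plays. By K\"onig's lemma, \(z\in Z(r,x)\) is an
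arithmetic relation.

\begin{lemma}[Transversals]\label{lem:lower}
If \(W\subseteq2^\omega\) and \(A\subseteq\R^n\) meets \(Z(r,x)\) for every
\(x\in W\), then \(\dimH A\ge r\dimH W\).
\end{lemma}

\begin{proof}
Let \(N_j\le\nu\le N_{j+1}\). We have \(n-\rho+\rho\beta(r,\rho)\ge r\) and
\(\min\{\nu-N_j,\beta N_{j+1}\}\ge\beta(\nu-N_j)\). Hence, in every mode,
move \(j\) has at least \(r(\nu-N_j)-nj\) data positions of level at most
\(\nu\). Thus the digits of a legal play up to level \(\nu\), together with
the modes of moves \(0,\dots,j\), determine all but \(O(j^2)\) bits of
\(x\res\lfloor r\nu\rfloor\). Note that \(j^2\le\log_2\nu\).

A set \(V\) of diameter in \((2^{-\nu-1},2^{-\nu}]\) meets at most \(3^n\)
dyadic cubes of side \(2^{-\nu}\). So, for \(\nu\ge2\), the set
\(\{x:Z(r,x)\cap V\ne\varnothing\}\) is covered by \(\nu^{C}\) cylinders of
length \(\lfloor r\nu\rfloor\), where \(C\) depends only on \(n\). Replacing
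each member of a cover of \(A\) by these cylinders shows that
\(\mathcal H^s(A)=0\) implies \(\mathcal H^{s'/r}(W)=0\) for all \(s'>s\).
\end{proof}

The positions not occupied by data are used for steering. For
\(0\le l<j\), put \(\nu_{j,l}=N_{j+1}-3j(j-l)\). Say that \(s\in\R\)
\emph{signals at \(j\)} if
\[
 \dist(s,2^{-\nu_{j,l}}\Z)\le2^{-\nu_{j,l}-j}\quad\text{for some }l<j.
\]

\begin{lemma}[Steering]\label{lem:steer}
Fix rationals \(0<r\le t<n\), an integer \(\kappa\), and a \(\theta\)-porous set
\(X'\). The following hold for all large \(j\), every \(x\), and every cube
\(Q_j\). Legality refers to \((r,x)\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(r<\theta n\), some legal move gives \(Q_{j+1}\cap X'=\varnothing\).
\item Let \(h\) be a \(\kappa\)-chart on \(Q_j\) of type \((I,J)\) and rank
\(\rho>n-t\). After some legal move, \(Q_{j+1}\) contains a point \(u\) with
\(h_I(u)\in2^{-\ell_j(t,\rho)-j}\Z^I\).
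\item Let \(h\) be a \(\kappa\)-chart on \(Q_j\) of rank at most \(n-r\), let \(q\)
be the center of \(Q_j\), and let \(j'>j\). Legal moves lead to a cube
\(Q_{j'}\) containing a point \(u\) with \(h(u)=h(q)\).
\item Let \(h_0,\dots,h_{j-1}\) be \(\kappa\)-charts on \(Q_j\) of one type
\((I,J)\), let \(d\in I\), and let \(\epsilon\in\{0,1\}\). After some legal
move, the following holds for all \(z\in Q_{j+1}\) and \(l<j\): a number
within \(\kappa2^{-N_{j+1}}\) of coordinate \(d\) of \(h_l(z)\) signals at \(j\)
if and only if \(\epsilon=1\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use mode \(\{1,\dots,n\}\) and fix \(\beta\in(r/n,\theta)\). All data
positions have level at most \(\lceil\beta N_{j+1}\rceil\). Write the digits
up to that level, and use porosity to choose the rest.

For (b), use mode \(J\). Put \(\ell=\ell_j(t,\rho)\), so that
\(\ell_j(r,\rho)\le\ell<N_{j+1}\). Write the coordinates outside \(J\) up to
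level \(N_{j+1}\), and those in \(J\) up to level \(\ell\), respecting the data.
Freeze the coordinates outside \(J\) at the values so obtained. The others
range over a cube \(C\subseteq\R^J\) of side \(2^{-\ell}\), on which \(h_I\) is
\(\kappa\)-bi-Lipschitz. Any point of \(C\) can be put into \(Q_{j+1}\) by
completing the move. Since \(2^{-j}<1/\kappa\),
Lemma~\ref{lem:charts}(b) supplies the required point.

For (c), let \((I,J)\) be the type, and use mode \(J\) throughout. No data
position has its coordinate in \(J\). Write the coordinates outside \(J\) up
to level \(N_{j'}\), respecting the data and beginning with the \(j\) digits
\(1,0,\dots,0\). Freeze them; they are within \(2^{-N_j-j}\) of those of \(q\).
With \(q_J\) in the remaining coordinates, the value of \(h_I\) is within
\[
 \kappa2^{-N_j-j}<2^{-N_j}/(2\kappa)
\]
of \(h_I(q)\). By Lemma~\ref{lem:charts}(b), changing the \(J\)-coordinates
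within \(Q_j\) gives \(u\) with \(h_I(u)=h_I(q)\), and hence \(h(u)=h(q)\).

For (d), form \(C\) as in (b), now with \(\ell=\ell_j(r,|J|)\), and write
\(\nu_l=\nu_{j,l}\). The side of \(C\) is at least \(2^{j-\nu_0}\). Let \(g_l\) be
coordinate \(d\) of \(h_l\), viewed as a function on \(C\).

Suppose \(\epsilon=1\), and put \(C_0=C\). Given \(C_l\) of side at least
\(2^{j-\nu_l}\), apply Lemma~\ref{lem:charts}(b) to the concentric cube of
half the side. It contains a point where \(g_l\in2^{-\nu_l}\Z\). Let
\(C_{l+1}\subseteq C_l\) be the cube of side \(2^{-\nu_l-2j}\) about this
point. At any point of \(C_j\) we have
\(\dist(g_l,2^{-\nu_l}\Z)\le\kappa2^{-\nu_l-2j}\) for all \(l\).

Suppose \(\epsilon=0\). As \((h_l)_I\) is \(\kappa\)-bi-Lipschitz on \(C\), the
set where \(\dist(g_l,2^{-\nu_{l'}}\Z)\le2^{1-\nu_{l'}-j}\) has relative
measure \(O(\kappa^{2n}2^{-j})\) in \(C\). There are \(j^2\) pairs \((l,l')\), so
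some point of \(C\) avoids all these sets.

In either case put the chosen point into \(Q_{j+1}\). The remaining error
is at most \(2\kappa2^{-N_{j+1}}\le2\kappa2^{-\nu_l-3j}\) for every \(l\).
For large \(j\) it does not affect signalling.
\end{proof}

\section{Approximation sets and windows}\label{sec:windows}

Let \(D_j=2^{-N_j}\Z^n\cap[0,1]^n\). For a regular box \(R\), with data
\(f,m,B_i,\kappa\), and \(0\le i\le m\), put
\[
 D_j^{R,i}=(D_j\cap B_{i+1})\times\dots\times(D_j\cap B_m).
\]
For \(i=m\) its only member is the empty tuple. For rational \(t\in(0,n)\),
define
\begin{align*}
 \Lambda_{j+1}^R(t)&=f\bigl(D_j^{R,0}\bigr)\cup
 \bigcup_{|I|>n-t}\{y\in\R^n:y_I\in2^{-\ell_j(t,|I|)-j}\Z^I\},\\
 E(t)&=\bigcup_{R\text{ regular}}
 \{y:\dist(y,\Lambda_j^R(t))\le j2^{-N_j}\text{ for infinitely many }j\}.
\end{align*}
The identity map provides at least one regular box. The relation
\(y\in E(t)\) is \(\Pi^1_1\).

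\begin{lemma}\label{lem:E}
\(\dimH E(t)\le t\).
\end{lemma}

\begin{proof}
The set \(D_j^{R,0}\) has \(2^{O(N_j)}=2^{o(N_{j+1})}\) elements, and
\(\rho\beta(t,\rho)+n-\rho=t\) for \(\rho>n-t\). So in a bounded region the
\(j2^{-N_j}\)-neighborhood of \(\Lambda_j^R(t)\) is covered by
\(2^{(t+o(1))N_j}\) cubes of side \(2^{-N_j}\). For every exponent above \(t\),
the costs of these covers are summable in \(j\). There are countably many
\(R\).
\end{proof}

We next fix a schedule. Put \(\lambda(s)=2^{sN_s}\) and
\(\varphi_0(j)=j+1\), and define recursively
\[
 \chi_i(j)=\varphi_i(j+1),\qquad
 \psi_i(s)=\chi_i^{\circ\lambda(s)}(s),\qquad
 \varphi_{i+1}=\psi_i\circ\psi_i,
\]
where \(\chi^{\circ l}\) is the \(l\)th iterate of \(\chi\). These functions are
computable, increasing, and larger than the identity, and
\(\varphi_{i+1}\ge\varphi_i\). Let \(s_0=1\) and
\[
 e_k=\varphi_{k+1}(s_k),\qquad s_{k+1}\ge e_k+2.
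\]
Any computable choice of the \(s_k\) works for Theorem~\ref{thm:A}; a
particular one is made in Section~\ref{sec:B}. The moves
\(s_k\le j<e_k\) form \emph{window \(k\)}. Move \(e_k\) is a \emph{coding
move}, and the moves \(e_k<j<s_{k+1}\) are \emph{gap moves}. We have
\begin{equation}\label{eq:count}
 |D_s^{R,i}|\le\lambda(s)\quad(s\ge2nm),\qquad \lambda(s_k)\le e_k .
\end{equation}

\begin{definition}[Good windows]
Let \(\bar a\) be a tuple of length \(i\) inside \(R\). Window \(k\) is
\emph{good} for \((R,t,\bar a)\) if, whenever \(j\ge s_k\),
\(\varphi_i(j)\le e_k\) and \(\bar q\in D_j^{R,i}\), there is
\(j'\in(j,\varphi_i(j)]\) with
\[
 \dist\bigl(f(\bar a,\bar q),\Lambda^R_{j'}(t)\bigr)\le i\kappa2^{-N_{j'}}.
\]
\end{definition}

Every window is good for the empty tuple, by the definition of
\(\Lambda^R_{j+1}(t)\).

\begin{definition}[Coherent sequences]
A \emph{tagged sequence} \(S\) is a well-ordered sequence of points of
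\([0,1]^n\), each with a tag in \(\Q\cap(0,\theta n)\). A \emph{tuple from
\(S\)} is a finite subsequence \(\bar a\), in increasing order. Its largest
tag is \(\tg\bar a\), taken to be \(0\) for the empty tuple. We call \(S\)
\emph{coherent} if every tuple \(\bar a\) from \(S\) is generic and
satisfies the following condition: whenever \(\bar a\) is inside a regular
box \(R\), and \(t\in\Q\cap(0,n)\) is at least \(\tg\bar a\), infinitely many
windows are good for \((R,t,\bar a)\).
\end{definition}

The empty sequence is coherent, and coherence passes to increasing
unions. For use in Theorem~\ref{thm:B}, we allow extra arguments from the
perfect set
\[
 P=\Bigl\{\sum_{\nu\in\Gamma}\epsilon_\nu2^{-\nu}:\epsilon_\nu\in\{0,1\}\Bigr\},
 \qquad
 \Gamma=\omega\cap\bigcup_k\,(N_{e_k+1},N_{s_{k+1}}].
\]
Truncating binary expansions gives
\begin{equation}\label{eq:P}
 \dist(p,D_{s_k})\le2^{-N_{e_k+1}}\qquad(p\in P^n).
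\end{equation}

\begin{lemma}\label{lem:upper}
Let \(\bar a\) be a tuple from a coherent sequence, and let \(\bar p\) be a
possibly empty tuple of points of \(P^n\). Suppose that \((\bar a,\bar p)\)
has length \(m\) and is inside a regular box \(R\) for an \(m\)-ary map \(f\).
Then \(f(\bar a,\bar p)\in E(t)\) for all \(t\in\Q\cap(0,n)\) with
\(t\ge\tg\bar a\).
\end{lemma}

\begin{proof}
Let \(i\) be the length of \(\bar a\), and take a large good window \(k\).
By \eqref{eq:P}, some \(\bar q\in D_{s_k}^{R,i}\) is within
\(2^{-N_{e_k+1}}\) of \(\bar p\). Since \(\varphi_i(s_k)\le e_k\), goodness gives
\(j'\in(s_k,e_k]\) such that \(f(\bar a,\bar p)\) is within
\((i+1)\kappa2^{-N_{j'}}\le j'2^{-N_{j'}}\) of \(\Lambda^R_{j'}(t)\).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

The extension step is stated for all possible codes \(c\) at once. This
will let us choose \(c\) after the step itself has been recorded.

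\begin{proposition}[Extension]\label{prop:extension}
Let \(S\) be a countable coherent sequence, \(r\in\Q\cap(0,\theta n)\), and
\(x\in2^\omega\). There is a continuous \(w:2^\omega\to[0,1]^n\) such that the
following hold for every \(c\in2^\omega\), with \(z=w(c)\), and every tuple
\(\bar a\) from \(S\).
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item \(z\in Z(r,x)\), and \(S\) followed by \(z\) with tag \(r\) is coherent.
\item If \(y\in\cl(\bar a,z)\setminus\cl(\bar a)\), then
\(y\in E(\max\{r,\tg\bar a\})\) and \(c\leqh y\).
\item Let \(\bar p\) be a possibly empty tuple from \(P^n\), and let
\(y=f(\bar a,z,\bar p)\). If \((\bar a,z,\bar p)\) is inside a regular box for
\(f\) with positive rank in the variable occupied by \(z\), then \(c\leqh y\).
\end{enumerate}
\end{proposition}

\begin{proof}
We describe a legal play for \((r,x)\). Consider the following countably
many tasks, where \(\bar a\) ranges over tuples from \(S\), and \(t\) over
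rationals with \(\max\{r,\tg\bar a\}\le t<n\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Write each set \(\{z:(\bar a,z)\in X_\iota\}\) as a countable union of
\(\theta\)-porous sets. Each of these sets is a task.
\item A task \((h,B,\kappa,t)\) consists of a section \(h=f(\bar a,\cdot)\)
which is a \(\kappa\)-chart of rank \(n\) on the rational cube \(B\), together
with \(t\).
\item A task \((R,t,\bar a)\) consists of a regular box \(R\) of arity \(m\),
a tuple \(\bar a\) of length \(i<m\) inside \(R\), and \(t\). Here put
\(B=B_{i+1}\).
\end{enumerate}
Assign pairwise disjoint infinite sets of windows to the tasks, giving
a task \((R,t,\bar a)\) only windows that are good for it. This is possible
by coherence. Also number the tasks of kinds (ii) and (iii). Using a
computable map of \(\omega\) onto \(\omega^2\) with infinite fibres, assign to
each coding move a task number and an integer \(l\).

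We act for a task only at moves so late that Lemma~\ref{lem:steer} and
\eqref{eq:count} apply to it, and, in kinds (ii) and (iii), only if the
current cube is contained in \(B\). If the final point \(z\) is interior to
\(B\), these conditions eventually hold. All unspecified moves are idle.

In a window assigned to a task of kind (i) or (ii), apply
Lemma~\ref{lem:steer}(a) or (b), respectively, at the first move.
The tasks of kind (i) make every \((\bar a,z)\) generic. A task of kind
(ii) gives \(h(z)\in E(t)\) if \(z\) is interior to \(B\).

Suppose that window \(k\) is assigned to \((R,t,\bar a)\), with \(k\) large and
\(Q_{s_k}\subseteq B\). We play consecutive rounds, the first beginning at
\(s_k\). A round beginning at \(s\) ends at \(\psi_i(s)\), and is played if
\(\psi_i(s)\le e_k\). It gives one turn to each of the at most \(\lambda(s)\)
tuples \(\bar q\in D_s^{R,i+1}\). A turn beginning at \(j\) will end at some
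\(j'\le\chi_i(j)\). By induction, therefore, \(\chi_i(j)\le\psi_i(s)\le e_k\)
at the beginning of each turn.

In the turn of \(\bar q\), put \(h=f(\bar a,\cdot,\bar q)\). If its rank
exceeds \(n-t\), apply Lemma~\ref{lem:steer}(b) and let \(j'=j+1\).
Otherwise its rank is at most \(n-r\). The center \(q\) of \(Q_j\) satisfies
\((q,\bar q)\in D_{j+1}^{R,i}\). Since window \(k\) is good for
\((R,t,\bar a)\), there is \(j'\in(j+1,\chi_i(j)]\) such that \(h(q)\) is within
\(i\kappa2^{-N_{j'}}\) of \(\Lambda^R_{j'}(t)\). Apply
Lemma~\ref{lem:steer}(c) with this \(j'\). In both cases,
\begin{equation}\label{eq:turn}
 \dist\bigl(f(\bar a,z,\bar q),\Lambda^R_{j'}(t)\bigr)
 \le(i+1)\kappa2^{-N_{j'}}\qquad(z\in Q_{j'}).
\end{equation}

Window \(k\) is now good for \((R,t,(\bar a,z))\), provided that \(z\) is
interior to \(B\). Indeed, let \(j\ge s_k\), \(\varphi_{i+1}(j)\le e_k\), and
\(\bar q\in D_j^{R,i+1}\). Let \(s\) be the first term of
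\(s_k,\psi_i(s_k),\psi_i(\psi_i(s_k)),\dots\) that is at least \(j\).
Then \(s\le\psi_i(j)\), so \(\psi_i(s)\le\varphi_{i+1}(j)\le e_k\). Thus the
round beginning at \(s\) is played. It includes \(\bar q\), and gives
\eqref{eq:turn} with \(j<j'\le\varphi_{i+1}(j)\). This proves (E1).

At a coding move \(e_k\) assigned to a task and to \(l\), apply
Lemma~\ref{lem:steer}(d) with \(\epsilon=c(l)\) and \(d=\min I\). For kind
(ii), use the single chart \(h\). For kind (iii), use all the charts
\(f(\bar a,\cdot,\bar q)\) with \(\bar q\in D_{s_k}^{R,i+1}\), provided there
are any and their rank is positive. By \eqref{eq:count} there are at most
\(e_k\) of them, and we repeat charts to fill the list.

Let \(y\) be as in (E3), or let \(y=h(z)\) for a task of kind (ii) with \(z\)
interior to \(B\). By \eqref{eq:P}, at all sufficiently late coding moves
assigned to the corresponding task and to \(l\), coordinate \(d\) of \(y\)
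signals exactly when \(c(l)=1\). Hence \(c\) is arithmetic in \(y\). In
particular (E3) holds.

For (E2), write \(y=f(\bar a,z)\) and apply (T) at this generic tuple.
The section \(f(\bar a,\cdot)\) is not constant near \(z\), since otherwise
we could replace \(z\) by a rational vector and obtain \(y\in\cl(\bar a)\).
In case (T)(b), a task of kind (ii) gives both conclusions. In case
(T)(c), they follow from Lemmas~\ref{lem:charts}(a) and~\ref{lem:upper}
and from (E3).

Finally, make all choices of digits by a fixed rule. Then each \(Q_j\)
depends on finitely many bits of \(c\), so \(z\) is a continuous function of
\(c\).
\end{proof}

A \emph{list} is a real \(a\) coding a possibly empty sequence of reals,
of length at most \(\omega\). Its range is denoted by \([a]\).
A \emph{candidate} is a real \(b=\langle a,r,x,w,v\rangle\in2^\omega\),
where \(a\) is a list, \(r\in\Q\cap(0,\theta n)\), \(x,v\in2^\omega\), and \(w\)
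codes a continuous map \(2^\omega\to[0,1]^n\). Its \emph{predecessors} are
the members of \([a]\), its tag is \(r\), and its \emph{point} is \(w(b)\).
The point is arithmetic in \(b\). A \emph{chain} is a set of candidates
that contains the predecessors of its members and is well ordered by the
predecessor relation. Each chain determines a tagged sequence.

\begin{lemma}[Records]\label{lem:records}
There is a chain \(Y=\{b_\xi:\xi<\omega_1^{L[\gamma]}\}\), \(\Pi^1_1\)
uniformly in the label, with the following properties. Write
\(b_\xi=\langle a_\xi,r_\xi,x_\xi,w_\xi,v_\xi\rangle\) and
\(z_\xi=w_\xi(b_\xi)\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pairs \((r_\xi,x_\xi)\) exhaust
\((\Q\cap(0,\theta n))\times(2^\omega\cap L[\gamma])\).
\item Each \(w_\xi\) satisfies the conclusion of
Proposition~\ref{prop:extension} for \(r_\xi\), \(x_\xi\), and the tagged
sequence \((z_\eta,r_\eta)_{\eta<\xi}\).
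\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\Psi(\iota,a,r,x,w)\) be the conjunction of the following statements:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item \([a]\) is a chain, and \(a\) is its \(<_\gamma\)-least list;
\item \((r,x)\) is the \(<_\gamma\)-least pair from the set in (a) that is not
used by a member of \([a]\);
\item \(w\) satisfies the conclusion of Proposition~\ref{prop:extension}
for \(r\), \(x\), and the tagged sequence of \([a]\).
\end{enumerate}
The first two are \(\Sigma^1_2\) by Lemma~\ref{lem:facts}(d). In (R3),
tuples from \([a]\), tags, and the data of boxes are ranged over by number
quantifiers. Once these are fixed, each assertion is either \(\Pi^1_1\) or
has the form ``if \(R\) is regular, then \(\Phi\)'', with \(\Phi\) in
\(\Pi^1_1\). Here the universal quantifiers over \(c,y,\bar p\) are part of
the \(\Pi^1_1\) statements. We use that genericity, membership in \(E(t)\),
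and \(\leqh\) are \(\Pi^1_1\), while finite closures and goodness are
\(\Delta^1_1\). Thus \(\Psi\) is \(\Sigma^1_2\).

Write \(\Psi\) as a projection of a \(\Pi^1_1\) relation, with witness \(v\),
and uniformize \((r,x,w,v)\) as a function of \((\iota,a)\). Call
\(\langle a,r,x,w,v\rangle\) a \emph{record} if it satisfies the uniformized
relation. By (R1), a record is determined by its set of predecessors.
By uniqueness and Shoenfield absoluteness, every record belongs to
\(L[\gamma]\). Let \(Y\) be the \(\Pi^1_1\) set of records all of whose
predecessors are records.

For \(\xi<\omega_1^{L[\gamma]}\), let \(b_\xi\) be the record whose set of
predecessors is \(\{b_\eta:\eta<\xi\}\). We check by induction that it exists.
The recursion below \(\xi\) is absolute to \(L[\gamma]\), so this chain has a
list in \(L[\gamma]\). Its tagged sequence is coherent by (E1). Hence
Proposition~\ref{prop:extension} supplies \(w\) satisfying \(\Psi\), and
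\(b_\xi\) exists. By (R2) it uses the \(\xi\)th pair, which proves (a); (R3)
gives (b).

Conversely, the predecessors of any \(b\in Y\) form a chain of records
listed in \(L[\gamma]\). Its order type is some \(\xi<\omega_1^{L[\gamma]}\).
By induction its \(\eta\)th member is \(b_\eta\), and so \(b=b_\xi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put \(A(\alpha)=\cl\{z_\xi:r_\xi<\alpha\}\). Closure under \(\mathcal F\) is
immediate, and (2) follows from finite character.

Let \(y\in A(\alpha)\setminus\cl(\varnothing)\). Choose a shortest tuple
\((\bar a,z_\xi)\) of generators with tags below \(\alpha\) whose closure
contains \(y\). Then \(y\notin\cl(\bar a)\), so (E2), with \(c=b_\xi\), gives
\begin{equation}\label{eq:recover}
 y\in E(t)\text{ for some rational }t<\alpha,
 \qquad b_\xi\leqh y.
\end{equation}
Thus \(\dimH A(\alpha)\le\alpha\) by Lemma~\ref{lem:E}. For rational
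\(r\in(0,\alpha)\), the set \(A(\alpha)\) meets \(Z(r,x)\) for every
\(x\in2^\omega\cap L[\gamma]\). Lemmas~\ref{lem:lower}
and~\ref{lem:zeroone} now prove (3).

The record \(b_\xi\) computes every earlier record. By \eqref{eq:recover},
\(y\in A(\alpha)\) holds exactly when there is a possibly empty finite
sequence of members of \(Y\), hyperarithmetic in \(y\), whose tags are below
\(\alpha\) and whose points generate \(y\). By Lemma~\ref{lem:facts}(a) this
is \(\Pi^1_1\), jointly in \(\iota,\alpha,y\).

For thinness, note that in \eqref{eq:recover} we also have
\(y\leqh b_\xi\oplus\gamma\). Elements of \(\cl(\varnothing)\) are
hyperarithmetic in \(\gamma\). Hence any \(y,y'\in A(\alpha)\) satisfy
\(y\leqh y'\oplus\gamma\) or \(y'\leqh y\oplus\gamma\). Each of these two
relations is coanalytic and has countable sections in one direction.
By the Kuratowski--Ulam theorem, both are meager in \(C\times C\) for every
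nonempty perfect set \(C\). So \(C\not\subseteq A(\alpha)\).

For the relativized statement, join the parameter to \(\gamma\) and carry
it through the definitions.
\end{proof}

\begin{lemma}\label{lem:examples}
The following families are \(1\)-tame:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every family satisfying \textup{(F1)--(F3)} of \cite{Wan26b};
\item the family of all partial operations on \(\R^n\) that are
semialgebraic over \(\Q\);
\item relative to a real parameter, every countable family satisfying
\textup{(F1)} whose members are real analytic maps with open domains.
\end{enumerate}
\end{lemma}

\begin{proof}
A set missed by a subcube of proportional size in every cube is
\(1\)-porous. For (a), let \(X_\iota\) consist of the tuples at which some
\(f\in\mathcal F_\iota\) is defined but fails both (T)(a) and (T)(b).
These two alternatives are \(\Pi^1_1\), so \(X_\iota\) is \(\Sigma^1_1\).
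By (F3), each \(f\) contributes a \(1\)-porous set to each section of
\(X_\iota\).

Next, the zero set of a nonzero real analytic function \(g\) on an open
box is \(1\)-small. Indeed, it is covered by the hypersurfaces
\(\{\partial^\mu g=0,\ \nabla\partial^\mu g\ne0\}\). These are covered by
countably many Lipschitz graphs, each of which is \(1\)-porous.

For (b), condition (F2) follows from effective quantifier elimination.
Put \((\bar a,z)\) into \(X_\iota\) if the coordinates of \(z\) are
algebraically dependent over the field generated by those of \(\bar a\).
The sections are \(1\)-small, and the generic tuples are those with
algebraically independent coordinates. The points of
\(\operatorname{dom}f\) at which (T)(c) fails form a semialgebraic set over
\(\Q\) with empty interior. Such a set contains no generic tuple.

For (c), consider each \(f\), each product \(B\subseteq\operatorname{dom}f\)
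of rational open cubes, and each minor \(g\) of some \(D_if\) that does not
vanish identically on \(B\). Choose a rational \(\bar q\in B\) with
\(g(\bar q)\ne0\). Put \((a_1,\dots,a_l)\) into \(X_\iota\) if its entries lie in
the corresponding factors of \(B\) and
\[
 g(a_1,\dots,a_l,q_{l+1},\dots,q_m)=0
 \ne g(a_1,\dots,a_{l-1},q_l,\dots,q_m).
\]
This set is Borel and has \(1\)-small sections. At a generic tuple in \(B\)
all these minors are nonzero, by induction on \(l\). Hence (T)(c) holds.
One real parameter codes the maps and \(X_\iota\).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:exact} and~\ref{cor:rank}]
A set closed under the family in Lemma~\ref{lem:examples}(b) has the form
\(F^n\), where \(F\) is a real closed field. Indeed, the family includes the
maps that extract and assemble coordinates, the field operations, and
the maps selecting real roots of polynomials. Thus Theorem~\ref{thm:A}
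gives Corollary~\ref{cor:rank}(1). With the label \((1,\gamma)\) it gives
\((1)\Rightarrow(2)\) in Corollary~\ref{cor:exact}. For
\((2)\Rightarrow(3)\) take \(\alpha=1/2\), and for \((3)\Rightarrow(1)\) apply
the Mansfield--Solovay theorem.

For Corollary~\ref{cor:rank}(2), let \(\phi:\R^n\to U\) be a real analytic
chart onto a neighborhood of the identity of the group \(G\). Close the
maps
\[
 \bar u\mapsto\phi^{-1}\bigl(W(\phi(u_1),\dots,\phi(u_m))\bigr),
 \qquad W\text{ a group word},
\]
under (F1), and apply Lemma~\ref{lem:examples}(c) and
Theorem~\ref{thm:A}. The group \(H\) generated by \(\phi(A(\alpha))\)
satisfies \(H\cap U=\phi(A(\alpha))\), so it is proper. It contains the
countable group \(H_0\) generated by \(\phi(\Q^n)\), which is dense because
\(G\) is connected. Therefore \(G=H_0U\) and \(H=H_0\,\phi(A(\alpha))\).
It follows that \(H\) is coanalytic and has dimension \(\alpha\).
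\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let \(X=\bigcup_kX_k\), where
\[
 X_k=\{u\in\R:\dist(u,2^{-\lceil\theta\nu\rceil}\Z)>2^{-\nu}
 \text{ for all }\nu\ge k\}.
\]
For \(\beta<\theta\), the endpoints of a dyadic interval of length
\(2^{-\lceil\beta\nu\rceil}\) belong to \(2^{-\lceil\theta\nu\rceil}\Z\).
So each \(X_k\) is \(\theta\)-porous. The natural covers give
\(\dimH(\R\setminus X)\le\theta\).

For each Turing functional and each \(m\ge1\), take the partial map
\(X^m\rightharpoonup\R\) whose value is the real number for which the
functional computes a Cauchy name from the arguments. Close these maps
under (F1). The resulting terms are evaluated uniformly with finitely
many jumps, so (F2) holds. By induction on terms, if \(f(\bar a,z)\) is
defined and \(z\notin X\), then \(f(\bar a,\cdot)\) is total and is either
constant or the identity. Hence (T) holds with the exceptional set
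consisting of the tuples whose last entry is in \(X\).

If \(A\) is closed under this family and \(\dimH A>\theta\), then
\(\dimH(A\cap X)>0\). Every real number computable from finitely many
members of \(A\cap X\) belongs to \(A\). By Lemma~\ref{lem:zeroone},
\(\dimH A=1\).
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Take \(n=1\), \(\theta=1\), a computable \(\gamma\), and the semialgebraic
family of Lemma~\ref{lem:examples}(b). With the generators from
Lemma~\ref{lem:records}, let \(K(\alpha)\) be the field of real numbers
algebraic over
\[
 \Q\bigl(P\cup\{z_\xi:r_\xi<\alpha\}\bigr).
\]
Put \(g_k^-=N_{e_k+1}\) and \(g_k^+=N_{s_{k+1}-1}\), and define
\[
 H=\omega\cap\bigcup_k\,[g_k^-,g_k^+),\qquad
 W^*=\{x\in2^\omega:x\res(\omega\setminus H)\in L\}.
\]

\begin{proposition}\label{prop:K}
The relation \(y\in K(\alpha)\) is \(\Pi^1_1\), each \(K(\alpha)\) is proper,
and
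\[
 \alpha\dimH W^*\le\dimH K(\alpha)\le\alpha .
\]
\end{proposition}

\begin{proof}
Let \(y\in K(\alpha)\) be transcendental. Choose a shortest tuple \(\bar a\)
of generators with tags below \(\alpha\) such that \(y\) is algebraic over
\(\Q(P,\bar a)\). Then choose a shortest \(\bar p\) from \(P\) such that \(y\) is
algebraic over \(\Q(\bar a,\bar p)\). By minimality, \((\bar a,\bar p)\) is
algebraically independent. Thus \(y=f(\bar a,\bar p)\) for some \(f\) in the
family, with \((\bar a,\bar p)\) inside a regular box for \(f\).
Lemmas~\ref{lem:upper} and~\ref{lem:E} give
\(\dimH K(\alpha)\le\alpha\). They also show that \(K(1)\) is Lebesgue null,
hence proper.

If \(\bar a\) is nonempty, with last entry \(z_\xi\), then the rank in that
variable is positive. Otherwise \(z_\xi\) could be replaced by a rational,
contrary to minimality. So \(b_\xi\leqh y\) by (E3). Moreover, the relation
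``\(y\) is algebraic over \(\Q(P,\bar a)\)'' is arithmetic. It says that for
some rational polynomial \(F\) and rational \(\delta>0\), there is \(\bar p\)
from \(P\) such that \(F(\bar a,\bar p,y)=0\) and some coefficient of
\(F(\bar a,\bar p,\cdot)\) has modulus at least \(\delta\). This is an
effectively closed condition on a point of an effectively compact set.
The bounded-quantifier definition in the proof of Theorem~\ref{thm:A}
therefore shows that \(y\in K(\alpha)\) is \(\Pi^1_1\).

For the lower bound, fix a rational \(r\in(0,\alpha)\) and \(x\in W^*\).
For large \(j\), move \(j\) uses only bits of \(x\) with indices in
\([N_{j-1},N_{j+1})\). If \(s_k\le j\le e_k\), this interval is contained in
\([g_{k-1}^+,g_k^-)\) and misses \(H\). So some \(x_0\in2^\omega\cap L\) agrees
with \(x\) on all bits that can be used outside gap moves. Take a generator
\(z\in Z(r,x_0)\) of tag \(r\), and a legal play for \((r,x_0)\) producing it.
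Replace its gap moves by the idle moves for \((r,x)\). The new play is legal
for \((r,x)\), and its point lies in \(z+P-P\subseteq K(\alpha)\).
Now apply Lemma~\ref{lem:lower}.
\end{proof}

Since \(W^*\supseteq2^\omega\cap L\), Lemma~\ref{lem:zeroone} completes the
proof of everything except Theorem~\ref{thm:B}(2). For that part we use
a product of the slalom forcings of Klausner and Mej\'ia
\cite[Definition~3.1]{KM22}, with parameters placed in the gaps.
Lemma~\ref{lem:reading} is the usual reading-of-names argument for such
products. We include a proof for our parameters.

Put \(\pi_0=1\). Given \(s_k\), and hence \(g_k^-\), define
\[
 M_k=2^{(k+1)g_k^-+1},\qquad
 \Delta_k=2^{M_k\pi_k},\qquad
 m_k=(k+1)^2M_k\pi_k,
\]
\[
 \Omega_k=\{V\subseteq\{0,1\}^{m_k}:|V|\le\Delta_k^k\},\qquad
 \pi_{k+1}=\pi_k|\Omega_k|.
\]
Let \(s_{k+1}\ge e_k+2\) be least such that
\(g_k^+\ge\max\{m_k,\pi_{k+1}\}\). This fixes the schedule, and
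\((k+1)g_k^-<m_k\le g_k^+\le M_{k+1}\).

For nonempty \(C\subseteq\Omega_k\), let \(\|C\|\) be the largest integer
\(s\ge1\) such that every set of at most \(\Delta_k^s\) strings of length
\(m_k\) is contained in a member of \(C\). If there is no such \(s\), put
\(\|C\|=0\). Thus \(\|\Omega_k\|=k\), and singletons have norm zero. Moreover,
\begin{equation}\label{eq:big}
 \text{if \(C\) is split into at most \(\Delta_k\) pieces, one has norm at
 least \(\|C\|-1\).}
\end{equation}
Otherwise, choose for each piece a set of size at most
\(\Delta_k^{\|C\|-1}\) contained in none of its members. The union of these
sets contradicts the definition of \(\|C\|\).

Work in \(L\). For \(U\subseteq\omega_1\), a condition \(p\in\mathbb P_U\) has a
countable support contained in \(U\) and nonempty entries
\(p(\xi,k)\subseteq\Omega_k\), with \(\limsup_k\|p(\xi,k)\|=\infty\) for each
\(\xi\) in the support. A stronger condition has larger support and smaller
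entries. A generic filter determines a set \(V_\xi(k)\in\Omega_k\) for each
\(\xi\) and \(k\).

A condition is \emph{modest} if at each level \(k\) at most one entry is
not a singleton. Every condition can be made modest by replacing entries
with singletons: reserve disjoint sets of levels for the countably many
coordinates. A \emph{trunk} \(\sigma\) of \(p\) of height \(k\) selects an
element from each entry below level \(k\), and \(p^\sigma\) is the resulting
condition. A modest condition has at most \(\pi_k\) trunks of height \(k\).

\begin{lemma}\label{lem:reading}
Let \(p\in\mathbb P_U\), and let \(\dot y\) be a name for an element of
\(2^\omega\). There is a modest \(q\le p\) such that \(q^\sigma\) decides
\(\dot y\res M_k\) for every \(k\) and every trunk \(\sigma\) of \(q\) of height
\(k\).
\end{lemma}

\begin{proof}
We first construct modest \(p\ge p_0\ge p_1\ge\cdots\) and levels
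\(k_0<k_1<\cdots\). Given \(p_i\) and \(k_i\), run through the finitely many
trunks of height \(k_i\). For each one, impose it on the current condition
and pass to a modest extension deciding \(\dot y(i)\), with only singleton
entries below \(k_i\). Then restore the entries of \(p_i\) below \(k_i\).
Call the final condition \(p_{i+1}\). Choose \(k_{i+1}\) so that a coordinate
specified by bookkeeping has an entry of norm at least \(i\) at a level in
\([k_i,k_{i+1})\). Each entry stabilizes. If each coordinate that appears
is specified infinitely often, the limit \(p'\) is a modest condition.
Its trunks of height \(k_i\) decide \(\dot y(i)\).

Fix \(K\), and choose \(K'>K\) such that the trunks of \(p'\) of height \(K'\)
decide \(\dot y\res M_K\). For \(l=K'-1,\dots,0\), we shrink the nontrivial
entry at level \(l\), if there is one, so that trunks of height \(l\) decide
\(\dot y\res M_{\min\{l,K\}}\). Inductively, trunks of height \(l+1\) decide
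this string. Color each element of the entry by the function it induces
from trunks of height \(l\) to values of the string. There are at most
\(2^{M_l\pi_l}=\Delta_l\) colors, so \eqref{eq:big} gives a color class whose
norm is smaller by at most one. Let \(q_K\) be the result.

There are finitely many possibilities at each level, so a subsequence of
\((q_K)\) converges level by level to some \(q\). Its norms are at least those
of \(p'\) minus one, so \(q\) is a modest condition. Given \(k\), take \(k'\ge k\)
such that trunks of \(p'\) of height \(k'\) decide \(\dot y\res M_k\).
Below \(k'\), the condition \(q\) agrees with some \(q_K\) with \(K\ge k\).
Hence the value decided by a trunk of \(q\) of height \(k'\) depends only on
its part below \(k\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(2)}]
Let \(G\) be \(\mathbb P_{\omega_1}\)-generic over \(L\), where \(\omega_1\) is
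computed in \(L\). We first show that \(\dimH(\R\cap L[a])=0\) for each real
\(a\in L[G]\). By Lemma~\ref{lem:reading}, \(a\) is determined by the generic
objects on the support of one condition. So \(a\in L[G\res U]\), where
\(U=\omega_1\setminus\{\xi\}\) for some \(\xi\).

We claim that every \(x\in2^\omega\cap L[G\res U]\) satisfies
\(x\res m_k\in V_\xi(k)\) infinitely often. Given a \(\mathbb P_U\)-name
\(\dot x\) and a condition whose support contains \(\xi\), apply
Lemma~\ref{lem:reading} to its restriction to \(U\). Then make the whole
condition modest, obtaining \(q\). For arbitrarily large \(k\) we have
\(\|q(\xi,k)\|\ge1\), and all other entries at this level are singletons.
So \(q\res U\) has at most \(\pi_k\le\Delta_k\) trunks of height \(k+1\), each
deciding \(\dot x\res m_k\). Some member of \(q(\xi,k)\) contains all these
values, and we may select it. This proves the claim by density. Since
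\(|V_\xi(k)|\le2^{m_k/(k+1)}\), the reals of \(L[a]\) have dimension zero.

By Proposition~\ref{prop:K}, it remains to prove \(\dimH W^*=1\) in \(L[G]\).
Suppose \(\dimH W^*<t<1\), with \(t\) rational. Then there is
\(T\subseteq2^{<\omega}\), with at most \(2^{t\nu}\) strings of each length
\(\nu\), such that every member of \(W^*\) has infinitely many initial
segments in \(T\). Code \(T\) as a real by listing strings in order of length.
Its first \(M_k\) bits determine the members of \(T\) of length at most
\((k+1)g_k^-\).

Take \(q\in G\) forcing the size bound and satisfying
Lemma~\ref{lem:reading} for this real. Call \(\nu\) \emph{early} if
\(g_{k-1}^+\le\nu\le(k+1)g_k^-\) for some \(k\ge1\). For such \(\nu\), the
condition \(q\) leaves at most \(\pi_k\le\nu\) possibilities for
\(T\cap\{0,1\}^\nu\). Their union \(T'_\nu\) has size at most \(\nu2^{t\nu}\),
and the sequence of these unions is in \(L\). Hence
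\[
 \mathcal N=\{x:x\res\nu\in T'_\nu\text{ for infinitely many early }\nu\}
\]
is a null Borel set coded in \(L\). Fubini's theorem in \(L\) gives
\(x_0\in2^{\omega\setminus H}\cap L\) such that
\(x_0\cup y\notin\mathcal N\) for almost every \(y\in2^H\). This statement
remains true in \(L[G]\).

Every other large \(\nu\) satisfies \((k+1)g_k^-<\nu<g_k^+\) for some \(k\).
For random \(y\in2^H\), the string \((x_0\cup y)\res\nu\) then has at least
\(\nu-g_k^-\) independent random bits. So it belongs to \(T\) with probability
at most
\[
 2^{t\nu-(\nu-g_k^-)}\le2^{(t-1+1/(k+1))\nu}.
\]
These probabilities are summable. By the Borel--Cantelli lemma in \(L[G]\),
for almost every \(y\) the real \(x_0\cup y\in W^*\) has only finitely many
initial segments in \(T\). This is a contradiction.
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

\begin{remark}[Models of the hypothesis]\label{rem:models}
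Measure algebras preserve outer measure. Thus \(\dimH(\R\cap L)=1\) in every
random extension of \(L\), where the continuum can be arbitrarily large.
The same holds in every extension of \(L\) with the Laver property.
Indeed, a set \(T\) as in the last proof, now covering \(2^\omega\cap L\),
would be contained in a constructible set with at most
\((\nu+1)2^{t\nu}\) strings of each length \(\nu\). Then \(2^\omega\) would be
null in \(L\). This applies to the Sacks, Miller, Laver and Mathias models
\cite{BJ95}.
\end{remark}

\begin{remark}[Some hypothesis is needed]
The equality \(\omega_1^L=\omega_1\) does not suffice, even for fields that
are not thin. A proper coanalytic subring of \(\R\) is a union of
\(\aleph_1\) Borel sets. Each generates a proper analytic subring, and so has
dimension zero by \cite{EM03}. Under Martin's axiom and
\(2^{\aleph_0}>\aleph_1\), a union of \(\aleph_1\) sets of dimension zero has
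dimension zero \cite[534B]{Fre08}. These axioms are consistent with
\(\omega_1^L=\omega_1\).
\end{remark}

Corollary~\ref{cor:exact} settles the existence problem for thin fields.
Without thinness, Theorem~\ref{thm:B} refutes the same criterion, and we
have no replacement for it.

\begin{question}
Is there a criterion, in terms of the reals added to the models \(L[a]\),
for the existence of a coanalytic subfield of \(\R\) with Hausdorff
dimension strictly between \(0\) and \(1\)?
\end{question}

\begin{question}
Does Theorem~\ref{thm:A} remain true if (T)(c) asks only that the section
in the last variable be \(C^1\) of locally constant rank? Our bound on the
delays uses charts that are uniform in the other variables.
\end{question}

\end{document}
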